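\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cg}{\mathrm{g}}
\newcommand{\Om}{\Omega}
\newcommand{\nh}{\nabla_{\mathscr H}}
\newcommand{\F}{\mathscr F}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Starshapedness in Carnot groups]{A short proof of starshapedness for fully nonlinear equations in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dragoni, Garofalo and Salani that the capacitary potential of a starshaped condenser in a Carnot group has starshaped superlevel sets. The starshaped envelope is replaced by the maximum of two functions, the potential and one of its dilates.
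\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A harmonic function which equals $1$ on the inner boundary of a starshaped ring in $\R^N$, and $0$ on the outer one, has starshaped superlevel sets. Dragoni, Garofalo and Salani \cite{DGS} extended this classical fact to fully nonlinear equations in Carnot groups, among them the horizontal Laplace, $q$-Laplace and $\infty$-Laplace equations. The purpose of this note is to give a simpler proof of their theorem, under the same hypotheses.

\medskip

Let $\G$ be a Carnot group with dilations $\{\delta_\la\}_{\la>0}$ and horizontal layer of dimension $m$. We write $\nh$ and $\nh^2$ for the horizontal gradient and the symmetrized horizontal Hessian; the definitions are in Section \ref{S:cg}. The dilations centered at $p_0\in\G$ are
\[
\delta^{p_0}_\la(p)=p_0\,\delta_\la(p_0^{-1}p),\qquad \la>0,
\]
and the inverse of $\delta^{p_0}_\la$ is $\delta^{p_0}_{1/\la}$.

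\begin{defi}\label{D:star}
A set $A\subset\G$ is \emph{starshaped with respect to} $p_0$ if $p_0\in A$ and $\delta^{p_0}_\mu(A)\subset A$ for every $0<\mu\le1$.
\end{defi}

Since $\delta^{p_0}_\mu(p)\to p_0$ as $\mu\to0^+$, such a set is path connected. Thus Definition \ref{D:star} agrees with the one in \cite{DGS}, which comes from Danielli and Garofalo \cite{DG}.

A \emph{condenser} is a pair $(\Om_0,\overline\Om_1)$, where $\Om_0,\Om_1\subset\G$ are bounded connected open sets with $\overline\Om_1\subset\Om_0$. In the ring $\Om=\Om_0\setminus\overline\Om_1$ we consider the problem
\begin{equation}\label{pb}
\begin{cases}
\F(p,f,\nh f,\nh^2f)=0 & \text{in }\Om,\\
0\le f\le 1 & \text{in }\Om,\\
f=0 & \text{on }\p\Om_0,\\
f=1 & \text{in }\overline\Om_1.
\end{cases}
\end{equation}
Here $\F:\overline\Om_0\times\R\times\R^m\times\mathscr S_m\to\R$, and $\mathscr S_m$ is the space of real symmetric $m\times m$ matrices. Solutions are meant in the viscosity sense, see Definition \ref{D:visc}. Given $p_0\in\Om_1$, we make two assumptions.

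\begin{itemize}
\item[(i)] \emph{Stability under scaling.} If $\la\ge1$ and both $p$ and $\delta^{p_0}_\la(p)$ lie in $\Om$, then for all $r,\xi,M$
\begin{equation}\label{scal}
\F\big(\delta^{p_0}_\la(p),r,\xi,M\big)\ge0\quad\Longrightarrow\quad \F(p,r,\la\xi,\la^2M)\ge0.
\end{equation}
\item[(ii)] \emph{Comparison in $\Om$.} If $u,v\in C(\overline\Om)$ are a viscosity subsolution and a viscosity supersolution of the equation in \eqref{pb}, respectively, then
\begin{equation}\label{CP}
u\le v\ \text{ on }\p\Om\quad\Longrightarrow\quad u\le v\ \text{ in }\overline\Om.
\end{equation}
\end{itemize}

The following is \cite[Theorem 1.1]{DGS}. There $\F$ is also assumed to be proper and degenerate elliptic, but we shall not need this.

\begin{teo}[Starshapedness]\label{T:main}
Let $(\Om_0,\overline\Om_1)$ be a condenser in a Carnot group $\G$, with $\Om_0$ and $\Om_1$ starshaped with respect to $p_0\in\Om_1$. Assume \eqref{scal} and \eqref{CP}, and let $f\in C(\overline\Om)$ be a viscosity solution of \eqref{pb}. Then, for every $\ell\in(0,1)$, the set
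\[
\Om_\ell=\{p\in\overline\Om_0\mid f(p)\ge\ell\}
\]
is starshaped with respect to $p_0$.
\end{teo}

To prove it we extend $f$ by zero, fix one $\la\ge1$, and show that
\begin{equation}\label{idea}
\max\{f,\,f\circ\delta^{p_0}_\la\}
\end{equation}
is a subsolution with the same boundary values as $f$. Both facts come from one observation: the second function can exceed the first at $p$ only if $p$ and $\delta^{p_0}_\la(p)$ both lie in the ring.

\medskip

The subject goes back at least to Gergen \cite{Ge}; see also Lewis \cite{L} and Kawohl \cite{K} in $\R^N$, and \cite{DG}, \cite{FP} in the sub-Riemannian setting. Two earlier methods are closest to ours.

The first is that of \cite{DGS}, which extends Salani's Euclidean work \cite{S}; for a Riemannian version see \cite{IST}. It rests on the \emph{starshaped envelope}, the supremum of all the dilates $f\circ\delta^{p_0}_\la$, $\la\ge1$. One has to check that this supremum is attained and continuous, select a maximizing $\la$ at each point, identify the superlevel sets of the envelope with the starshaped hulls of those of $f$, and find its boundary values. With \eqref{idea} the first three steps disappear, and the last is contained in the observation above. We retain from \cite{DGS} the transport of a test function by a dilation.

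The second is the classical direct comparison of $f$ with one dilate, used for instance by Jarohs, Kulczycki and Salani \cite{JKS} for the fractional Laplacian. The idea of fixing $\la$ belongs to this method. However, the comparison is made in the smaller rings $\delta^{p_0}_{1/\la}(\Om_0)\setminus\overline\Om_1$, where both functions satisfy an equation. Theorem \ref{T:main} assumes a comparison principle only in $\Om$, so that argument does not apply as it stands. Taking the maximum in \eqref{idea} removes this difficulty, and the smaller rings and their boundaries never enter the proof.

Gluing subsolutions by a maximum is a standard device of Perron's method, see \cite[Section 4]{CIL}. Our contribution is only to notice that this device, applied to a single dilate, gives the theorem in its full generality.

\medskip

Section \ref{S:cg} fixes the notation and records the chain rule for dilations. Section \ref{S:models} comments on the model equations and is not used in the proof, which is given in Section \ref{S:proof}.

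\section{Carnot groups}\label{S:cg}

We recall the few notions we need, and refer to \cite{Fo} for background.

\begin{defi}
A \emph{Carnot group} is a connected, simply connected real Lie group $\G$ whose Lie algebra has a decomposition $\cg=\cg_1\oplus\dots\oplus\cg_k$ with $[\cg_1,\cg_j]=\cg_{j+1}$ for $j<k$ and $[\cg_1,\cg_k]=\{0\}$.
\end{defi}

We write the group law as juxtaposition and reserve $\circ$ for the composition of maps. The dilation $\delta_\la$ is the automorphism of $\G$ whose differential at the identity is multiplication by $\la^j$ on $\cg_j$. For an orthonormal basis $e_1,\dots,e_m$ of the horizontal layer $\cg_1$ we set
\[
X_ju(p)=\frac{d}{dt}\Big|_{t=0}u\big(p\exp(te_j)\big),
\]
and
\[
\nh u=(X_1u,\dots,X_mu),\qquad
\nh^2u=\Big[\frac{X_iX_ju+X_jX_iu}{2}\Big]_{i,j=1}^m.
\]
The following homogeneity property is well known.

\begin{lemma}\label{L:chain}
Let $T=\delta^{p_0}_\la$ and let $\psi$ be $C^2$ near $Tp$. Then
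\[
\nh(\psi\circ T)(p)=\la\,\nh\psi(Tp),\qquad
\nh^2(\psi\circ T)(p)=\la^2\,\nh^2\psi(Tp).
\]
\end{lemma}

\begin{proof}
Since $\delta_\la$ is an automorphism, $T(p\exp(te_j))=(Tp)\exp(\la te_j)$. Differentiating at $t=0$ gives $X_j(\psi\circ T)=\la(X_j\psi)\circ T$. Apply this identity once and twice.
\end{proof}

\section{The model pde's}\label{S:models}

The horizontal Laplacian, $q$-Laplacian ($1<q<\infty$) and $\infty$-Laplacian correspond to the following choices of $\F$:
\[
\operatorname{tr}M,\qquad
|\xi|^{q-2}\Big(\operatorname{tr}M+(q-2)\frac{\langle M\xi,\xi\rangle}{|\xi|^2}\Big),\qquad
\langle M\xi,\xi\rangle.
\]
The substitution $(\xi,M)\mapsto(\la\xi,\la^2M)$ multiplies them by $\la^2$, $\la^q$ and $\la^4$, respectively, so \eqref{scal} holds. The comparison principle and the continuity of $f$ up to the boundary for these operators are discussed in \cite[Section 3]{DGS}.

When $q<2$ the second expression is singular at $\xi=0$, and one may admit only test functions whose horizontal gradient is nonzero at the contact point. Dilations preserve this restriction by Lemma \ref{L:chain}, so the proof below also works with this convention.

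The operator $\F=\operatorname{tr}M-1$ satisfies \eqref{scal} as well, and it shows why the dilate alone cannot replace \eqref{idea}. For large $\la$ the dilate of the extended function $f$ vanishes identically in $\Om$, and $0$ is not a subsolution for this operator.

\section{Proof of the main theorem}\label{S:proof}

A function $\vf$ \emph{touches $u$ from above} at $p$ if $\vf(p)=u(p)$ and $\vf\ge u$ near $p$. Touching from below is defined with the opposite inequality.

\begin{defi}\label{D:visc}
A function $u\in C(\Om)$ is a \emph{viscosity subsolution} of the equation in \eqref{pb} if
\begin{equation}\label{sub}
\F\big(p,u(p),\nh\vf(p),\nh^2\vf(p)\big)\ge0
\end{equation}
whenever $p\in\Om$ and $\vf$ is $C^2$ near $p$ and touches $u$ from above at $p$. It is a \emph{viscosity supersolution} if the opposite inequality holds whenever $\vf$ touches $u$ from below, and a \emph{viscosity solution} if it is both.
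\end{defi}

Requiring $\vf\in C^2(\Om)$, as in \cite{DGS}, gives the same notion, since $\vf$ may be multiplied by a cutoff equal to $1$ near $p$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Recall that $f=1$ in $\overline\Om_1$, and set $f=0$ outside $\Om_0$. By the boundary conditions, $f:\G\to[0,1]$ is continuous. Fix $\la\ge1$ and put
\[
T=\delta^{p_0}_\la,\qquad g=\max\{f,\,f\circ T\}\in C(\G).
\]
We first observe that
\begin{equation}\label{key}
g(p)>f(p)\quad\Longrightarrow\quad p\in\Om\ \text{ and }\ Tp\in\Om.
\end{equation}
Indeed, $0\le f(p)<f(Tp)\le1$ forces $p\notin\overline\Om_1$ and $Tp\in\Om_0$. By starshapedness and continuity, $T^{-1}$ maps each of $\overline\Om_1$ and $\Om_0$ into itself. Hence also $Tp\notin\overline\Om_1$ and $p\in\Om_0$, which proves \eqref{key}. In particular $g=f$ outside $\Om$, and so on $\p\Om$.

Next, $g$ is a subsolution in $\Om$. Let a $C^2$ function $\vf$ touch $g$ from above at $p\in\Om$. If $g(p)=f(p)$, then $\vf$ also touches $f$ from above at $p$, and \eqref{sub} for $g$ is the same as \eqref{sub} for $f$. Otherwise $g(p)=f(Tp)$, and $Tp\in\Om$ by \eqref{key}. Since $\vf\ge g\ge f\circ T$ near $p$, the function $\psi=\vf\circ T^{-1}$ touches $f$ from above at $Tp$. Therefore
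\[
\F\big(Tp,g(p),\nh\psi(Tp),\nh^2\psi(Tp)\big)\ge0.
\]
By \eqref{scal} and Lemma \ref{L:chain}, this gives $\F\big(p,g(p),\nh\vf(p),\nh^2\vf(p)\big)\ge0$, as required.

Now \eqref{CP} yields $g\le f$ in $\Om$, and thus $f\circ T\le f$ in all of $\G$. As $\la\ge1$ was arbitrary, taking $\la=1/\mu$ we obtain
\[
f\big(\delta^{p_0}_\mu(p)\big)\ge f(p)\qquad\text{for all }p\in\G,\ 0<\mu\le1.
\]
So $\Om_\ell=\{p\in\G\mid f(p)\ge\ell\}$ is mapped into itself by each such $\delta^{p_0}_\mu$. It contains $p_0$ because $f(p_0)=1$.
\end{proof}

\begin{rem}
The function $g$ satisfies $f\le g\le1$ and has the boundary values prescribed in \eqref{pb}. Hence \eqref{CP} is needed only for such subsolutions, compared with $f$ itself. In other words, it can be replaced by the assumption that $f$ is a maximal element among the continuous subsolutions with these boundary values and with range in $[0,1]$.
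\end{rem}

\end{document}
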